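# Exact dimension of hyperbolic measures from transversality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Barreira, Pesin, and Schmeling that a hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism has asymptotically "almost" local product structure and is exact dimensional. As in the earlier proofs, the starting point is the work of Ledrappier and Young. We show that the inequality which they left open involves no dynamics. It holds for any measure disintegrated along two transverse families of $C^1$ submanifolds, and follows from a count of cubes and the Cauchy–Schwarz inequality. The argument also improves the error in the upper product estimate from a small power of the radius to a power of its logarithm.

## 1. Introduction

This paper contains a new proof of the Eckmann–Ruelle conjecture. For a Borel measure $\mu$, the *lower* and *upper pointwise dimensions* at $x$ are

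$$\underline d(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad \overline d(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$

The measure is *exact dimensional* if both equal the same constant almost everywhere. Its Hausdorff, box, and information dimensions then agree [15]. The conjecture, named after the survey [8], asserts that ergodic hyperbolic measures are exact dimensional.

Young [15] proved this for surfaces, and Ledrappier [11] for SRB measures. Ledrappier and Young [13] showed that the conditional measures on stable and unstable manifolds have pointwise dimensions $d^s$ and $d^u$, and that $\overline d\le d^s+d^u$. What remained was the inequality

$$\underline d\ge d^s+d^u. \tag{1}$$

It was established by Barreira, Pesin, and Schmeling [2]. They count the dynamical rectangles of a special partition, using global and leafwise Shannon–McMillan–Breiman theorems, density points, Frostman's lemma, and Besicovitch covers.

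The simplest later proof known to us is due to Ben Ovadia and Rodriguez Hertz [5], who also allow zero exponents. They replace the partition by exponentially shrinking Bowen balls. For these they prove a covering lemma, a density lemma, and a local entropy formula. Recent extensions of the theorem include those of Tong [14], who adapts the method of [2] to a $C^1$ setting, and of Brown and Lee [7] to stationary measures.

Our proof of (1) uses no entropy, no covering or density theorem, and no estimate along orbits. It does not even use the invariance of $\mu$. Choose a stable leaf and an unstable leaf *independently* at random. By transversality, only a bounded number of cubes of a given grid can meet both. On the other hand, the probability that a random leaf charges a cube is exactly the integral over that cube of the reciprocal of its conditional measure. The Cauchy–Schwarz inequality turns these two facts into an upper bound for $\mu(B(x,r))$ by the product of the conditional measures. Leaves of the same family are never compared, so the poor regularity of the stable and unstable holonomies plays no role.

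The count of cubes is the elementary bilinear case of the multilinear Kakeya inequality. The closest argument known to us is that of Bate and Orponen [4, §2.1]. They use the same count to obtain an $L^2$ density for planar measures with two bounded representations by arc length on transverse curves; see also [3, §5]. An analogous inequality for Shannon entropy appears in [9]. Our contribution is a pointwise estimate for arbitrary conditional measures (Proposition 2) and the observation that it gives (1).

Apart from standard Pesin theory, the only dynamical input is the Ledrappier–Young theorem, on which [2] and [5] also rest. Its extension from $C^2$ to $C^{1+\alpha}$ requires a Lipschitz property of intermediate foliations, first obtained in the appendix of [2]. Our Appendix gives a short proof of that property as well, so no lemma of [2] is used.

## 2. Preliminaries

2.1. *Facts from measure theory.* Let $\mu$ be a Borel probability measure on a manifold, and let $\xi$ be a measurable partition with conditional measures $\mu_x$. We choose these so that $x\mapsto\mu_x(A)$ is Borel for each Borel set $A$. For almost every $y$,

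$$\mu_x=\mu_y\quad\text{for $\mu_y$-almost every }x. \tag{2}$$

Moreover, for each Borel set $A$ we have $\mu_x(A)>0$ for almost every $x\in A$, and

$$\int_A\frac{d\mu(x)}{\mu_x(A)}=\mu\{y:\mu_y(A)>0\}. \tag{3}$$

Indeed, $g(x)=\mu_x(A)$ is the conditional expectation of $1_A$. Hence $\int_A h(g)\,d\mu=\int g\,h(g)\,d\mu$ for every Borel function $h\ge0$. The choice $h=1_{\{0\}}$ gives the positivity. The choice $h(t)=1/t$ for $t>0$, $h(0)=0$, gives (3).

2.2. *Hyperbolic measures.* Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a smooth Riemannian manifold $M$ without boundary. Let $\mu$ be a compactly supported ergodic $f$-invariant Borel probability measure. It is called *hyperbolic* if none of its Lyapunov exponents vanishes.

Let $\xi^s$ and $\xi^u$ be the measurable partitions subordinate to the stable and unstable manifolds constructed in [12], [13]. Denote their conditional measures by $\mu^s_x$ and $\mu^u_x$. For almost every $x$, the element $\xi^s(x)$ lies in an embedded $C^1$ disc $W^s(x)$ of the stable manifold of $x$, and contains a neighborhood of $x$ in this disc. The same holds for $\xi^u(x)\subset W^u(x)$. The two discs are tangent at $x$ to the Oseledets subspaces of negative and positive exponents, respectively, so

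$$T_xW^s(x)\cap T_xW^u(x)=\{0\}. \tag{4}$$

Either disc may reduce to a point. We write $B^s(x,r)$ and $B^u(x,r)$ for balls in the induced distances on these discs.

PROPOSITION 1 (Ledrappier and Young [13, §7 and Theorem F]). *Suppose that $\mu$ is hyperbolic.*

1. *There are constants $d^s$ and $d^u$ such that, for almost every $x$,*
$$\lim_{r\to0}\frac{\log\mu^s_x(B^s(x,r))}{\log r}=d^s,\qquad \lim_{r\to0}\frac{\log\mu^u_x(B^u(x,r))}{\log r}=d^u.$$
2. *For almost every $x$ we have $\overline d(x)\le d^s+d^u$.*

In [13] this is stated for $C^2$ diffeomorphisms of compact manifolds. We use it in the same generality as [2]. Compactness of the support suffices, since the proofs involve $f$ only near that set. For hyperbolic measures the $C^2$ hypothesis serves only to make each intermediate foliation Lipschitz inside the next one; see Brown [6], where the whole theory is extended to $C^{1+\alpha}$. We prove this Lipschitz property in the Appendix.

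## 3. Main Theorem

MAIN THEOREM. *Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a smooth Riemannian manifold without boundary, and let $\mu$ be a compactly supported ergodic hyperbolic $f$-invariant Borel probability measure. Then:*

1. *for every $\delta>0$, almost every $x$, and all sufficiently small $r$ (depending on $x$ and $\delta$),*
$$r^{\delta}\le\frac{\mu(B(x,r))}{\mu^s_x(B^s(x,r))\,\mu^u_x(B^u(x,r))}\le|\log r|^{2+\delta}; \tag{5}$$
2. *$\underline d(x)=\overline d(x)=d^s+d^u$ for almost every $x$.*

Since $|\log r|^{2+\delta}\le r^{-\delta}$ for small $r$, this contains the Main Theorem of [2]. The constant $\kappa$ there can be taken to be $1$, and the set $\Lambda$ to have full measure.

We shall deduce the upper bound in (5) from the following statement, in which no map appears. Euclidean balls are denoted by $\mathbb B(x,r)$.

PROPOSITION 2. *Let $\mu$ be a Borel probability measure on $\mathbb R^k$, and let $\xi^s,\xi^u$ be any two measurable partitions. Suppose that, for almost every $x$, the conditional measures $\mu^s_x$ and $\mu^u_x$ give full measure to embedded $C^1$ submanifolds $W^s(x)$ and $W^u(x)$ which pass through $x$ and satisfy* (4). *Let $\gamma>2$. Then for almost every $x$, every $K\ge1$, and all sufficiently small $r$,*

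$$\mu(\mathbb B(x,Kr))\le|\log r|^{\gamma}\,\mu^s_x(\mathbb B(x,r))\,\mu^u_x(\mathbb B(x,r)). \tag{6}$$

*Remarks.* 1. The submanifolds need not depend continuously on $x$, and their dimensions need not add up to $k$.

2. The upper bound in (5) does not depend on Proposition 1. It holds for every compactly supported invariant measure, with or without zero exponents. In particular, it recovers the lower bound for the dimension in [5, Theorem 4.1].

## 4. Description of the cone sets

In §§4 and 5 we work under the hypotheses of Proposition 2. To a $k\times k$ matrix $T$ we associate the cones

$$C^s=\{v:|Tv|\ge2|v|\},\qquad C^u=\{w:|Tw|\le|w|\}.$$

For $v\in C^s$ and $w\in C^u$ we have

$$2|v|\le|Tv|\le|w|+\|T\|\,|v-w|\le|v|+(1+\|T\|)\,|v-w|,$$

and therefore

$$|v|\le(1+\|T\|)\,|v-w|. \tag{7}$$

Given also an open ball $U\subset\mathbb R^k$, define the Borel set

$$\Gamma(T,U)=\big\{x\in U:\ \mu^s_x\big(U\setminus(x+C^s)\big)=\mu^u_x\big(U\setminus(x+C^u)\big)=0\big\}.$$

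LEMMA 1. *Almost every point belongs to one of the countably many sets $\Gamma(T,U)$ for which $T$ has rational entries and $U$ has rational center and radius.*

*Proof.* Let $x$ satisfy the hypothesis of Proposition 2. By (4), some linear map equals $3\,\mathrm{Id}$ on $T_xW^s(x)$ and $0$ on $T_xW^u(x)$. Take a rational matrix $T$ within $1/2$ of this map in operator norm. The unit vectors of the two tangent spaces then lie in the interiors of $C^s$ and $C^u$, respectively.

As $y\to x$ in an embedded $C^1$ submanifold, the direction of $y-x$ approaches the tangent space at $x$. Hence every sufficiently small ball $U\ni x$ satisfies $W^s(x)\cap U\subset x+C^s$ and $W^u(x)\cap U\subset x+C^u$. For such a ball, $x\in\Gamma(T,U)$. $\square$

## 5. Preparatory lemmata

Fix $\Gamma=\Gamma(T,U)$. Let $\mathcal Q_n$ be the partition of $\mathbb R^k$ into half-open dyadic cubes of side $2^{-n}$. For $Q\in\mathcal Q_n$, put

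$$a^s(Q)=\mu\{y:\mu^s_y(Q\cap\Gamma)>0\},\qquad a^u(Q)=\mu\{z:\mu^u_z(Q\cap\Gamma)>0\}.$$

LEMMA 2. *There is a constant $N=N(k,T)$ such that, for every $n$,*

$$\sum_{Q\in\mathcal Q_n}a^s(Q)\,a^u(Q)\le N.$$

*Proof.* The sum equals the integral, with respect to $d\mu(y)\,d\mu(z)$, of the number of cubes $Q\in\mathcal Q_n$ such that

$$\mu^s_y(Q\cap\Gamma)>0\quad\text{and}\quad\mu^u_z(Q\cap\Gamma)>0.$$

It suffices to bound this number when $y$ satisfies (2) for $\xi^s$ and $z$ satisfies (2) for $\xi^u$.

Let $Q$ and $Q'$ be two such cubes. By (2), there is $p\in Q\cap\Gamma$ with $\mu^s_p=\mu^s_y$. Then $\mu^s_p(Q'\cap U)>0$, so the definition of $\Gamma$ provides $p'\in Q'$ with $p'-p\in C^s$. In the same way we find $q\in Q$ and $q'\in Q'$ with $q'-q\in C^u$. By (7),

$$|p'-p|\le(1+\|T\|)\big(|p-q|+|p'-q'|\big)\le2\sqrt k\,(1+\|T\|)\,2^{-n}.$$

Thus all the cubes being counted are within a fixed multiple of $2^{-n}$ of any one of them. Their number is bounded in terms of $k$ and $T$. $\square$

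Now fix $K\ge1$. For $Q\in\mathcal Q_n$, let $Q^*$ be the $2K\sqrt k\,2^{-n}$-neighborhood of $Q$. For $x\in Q\cap\Gamma$, set

$$R_n(x)=\frac{\mu(Q^*)}{\mu^s_x(Q\cap\Gamma)\,\mu^u_x(Q\cap\Gamma)}.$$

By §2.1, the denominator is positive almost everywhere on $\Gamma$.

LEMMA 3. *We have $\displaystyle\sup_n\int_\Gamma R_n^{1/2}\,d\mu<\infty$.*

*Proof.* The Cauchy–Schwarz inequality and (3) give, for each $Q\in\mathcal Q_n$,

$$\int_{Q\cap\Gamma}R_n^{1/2}\,d\mu\le\left(\mu(Q^*)\int_{Q\cap\Gamma}\frac{d\mu(x)}{\mu^s_x(Q\cap\Gamma)}\int_{Q\cap\Gamma}\frac{d\mu(x)}{\mu^u_x(Q\cap\Gamma)}\right)^{1/2}=\big(\mu(Q^*)\,a^s(Q)\,a^u(Q)\big)^{1/2}.$$

Each point lies in at most $N'=N'(k,K)$ of the sets $Q^*$, so $\sum_Q\mu(Q^*)\le N'$. Summing over $Q$, and using the Cauchy–Schwarz inequality again together with Lemma 2, we obtain

$$\int_\Gamma R_n^{1/2}\,d\mu\le\Big(\sum_Q\mu(Q^*)\Big)^{1/2}\Big(\sum_Qa^s(Q)\,a^u(Q)\Big)^{1/2}\le(N'N)^{1/2}.\qquad\square$$

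## 6. Proof of the Main Theorem

*Proof of Proposition 2.* It is enough to consider integers $K$. By Lemma 1 we may therefore fix both $K$ and $\Gamma$. Since $\gamma>2$, Lemma 3 shows that $\sum_{n\ge1} n^{-\gamma/2}R_n^{1/2}$ is integrable on $\Gamma$. Hence $R_n(x)=o(n^\gamma)$ for almost every $x\in\Gamma$.

Given a small $r$, choose $n$ with $\sqrt k\,2^{-n}<r\le2\sqrt k\,2^{-n}$, and let $Q\in\mathcal Q_n$ contain $x$. Then $Q\subset\mathbb B(x,r)$ and $\mathbb B(x,Kr)\subset Q^*$. Consequently,

$$\mu(\mathbb B(x,Kr))\le R_n(x)\,\mu^s_x(\mathbb B(x,r))\,\mu^u_x(\mathbb B(x,r)).$$

Since $n=O(|\log r|)$, this proves (6). $\square$

*Proof of the Main Theorem.* Embed $M$ smoothly in some $\mathbb R^k$. By §2.2, the hypotheses of Proposition 2 hold. For almost every $x$ there is $c=c(x)\ge1$ such that, for all small $r$,

$$B(x,r)\subset\mathbb B(x,cr),\qquad W^t(x)\cap\mathbb B(x,r/c)\subset B^t(x,r)\quad(t=s,u).$$

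Apply (6) at radius $r/c$, with $K=c^2$ and $\gamma=2+\delta/2$. As $|\log(r/c)|^{2+\delta/2}\le|\log r|^{2+\delta}$ for small $r$, we obtain the upper bound in (5).

Take logarithms in this bound and divide by $\log r<0$. By statement 1 of Proposition 1, we get $\underline d(x)\ge d^s+d^u$ almost everywhere. Statement 2 of that proposition gives $\overline d(x)\le d^s+d^u$. This proves statement 2 of the theorem.

It follows that the logarithm of the ratio in (5), divided by $\log r$, tends to $0$ almost everywhere. In particular, the ratio is at least $r^\delta$ for all small $r$. This is the lower bound in (5). $\square$

## 7. The case of nonergodic measures

Suppose that $\mu$ is compactly supported and invariant, and that its exponents are nonzero almost everywhere. The results of [13] cover this case: Proposition 1 holds with measurable functions $d^s(x)$ and $d^u(x)$ in place of the constants. Proposition 2 does not involve ergodicity. Hence §6 applies without change, and gives (5) together with

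$$\underline d(x)=\overline d(x)=d^s(x)+d^u(x)\quad\text{for almost every }x.$$

## Appendix. Lipschitz property of intermediate foliations

This appendix is needed only for Proposition 1 when $f$ is not $C^2$. We linearize the slowest coordinate of an intermediate leaf by Koenigs' limit formula. The faster leaves then lie in level sets of this coordinate. The device is familiar from the theory of nonstationary normal forms; see [10].

We may assume $\alpha\le1$. Let $\lambda_1<\dots<\lambda_p$ be the exponents. For $\lambda_i<0$, the $i$th stable leaf of a regular point $x$ is

$$W^i(x)=\Big\{y:\limsup_{n\to+\infty}\tfrac1n\log\operatorname{dist}(f^nx,f^ny)\le\lambda_i\Big\}.$$

Unstable leaves are treated by passing to $f^{-1}$. Fix $i\ge1$ with $\lambda:=\lambda_{i+1}<0$, and a small $\tau>0$ such that

$$2\tau<\lambda-\lambda_i,\qquad\alpha\lambda+6\tau<0.$$

We recall the standard properties of Lyapunov charts and local stable manifolds (see [1], and [13, §8] for $\alpha=1$). Write $\mathbb R^{\dim M}=\bigoplus_j\mathbb E^j$ according to the multiplicities of the exponents. Use as norm the maximum of the Euclidean norms of the components. There are a constant $c_0>0$, a measurable function $\ell\ge1$ with $\ell(fx)\le e^\tau\ell(x)$, and, for almost every $x$, a chart $\varphi_x$ with the following properties.

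a. We have $\varphi_x(0)=x$, and $\varphi_x$ and $\varphi_x^{-1}$ are $\ell(x)$-Lipschitz.

b. On the ball of radius $c_0\ell(x)^{-1/\alpha}$ about $0$, the map $F_x=\varphi_{fx}^{-1}\circ f\circ\varphi_x$ is defined and equals $L_x+G_x$. Here $\|d_vG_x\|\le\ell(x)|v|^\alpha$, and $L_x$ is linear, preserves each $\mathbb E^j$, and satisfies $e^{\lambda_j-\tau}|v|\le|L_xv|\le e^{\lambda_j+\tau}|v|$ on $\mathbb E^j$.

c. In this ball, the local leaf of $W^{i+1}(x)$ is a $C^1$ graph $V_x\ni0$ over $\mathbb E^1\oplus\dots\oplus\mathbb E^{i+1}$, of slope at most $1/3$. Moreover, $F_x(V_x)\subset V_{fx}$, and $F_x|V_x$ is $e^{\lambda+2\tau}$-Lipschitz.

Let $\pi$ be the projection onto $\mathbb E^{i+1}$. We call $\Sigma\subset V_x$ a *good transversal* if it is a graph of slope at most $1$ over a subset of $\mathbb E^{i+1}$. Thus $|v-w|=|\pi v-\pi w|$ for $v,w\in\Sigma$.

THEOREM. *There is $c\in(0,c_0]$, independent of $x$, with the following property. On $V=\{v\in V_x:|v|<c\,\ell(x)^{-1/\alpha}\}$ there is a $C^1$ map $\Phi\colon V\to\mathbb E^{i+1}$ which is constant along the leaves of $W^i$ and satisfies $\operatorname{Lip}(\Phi-\pi)\le1/2$. In particular, the $W^i$-holonomy between any two good transversals in $V$ is $3$-Lipschitz in the chart.*

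*Proof.* Write $x_n=f^nx$. For $v\in V$, let $v_n=F_{x_{n-1}}\circ\dots\circ F_x(v)$. Let $A_n$ be the restriction of $L_{x_{n-1}}\cdots L_x$ to $\mathbb E^{i+1}$, and set

$$\Phi_n(v)=A_n^{-1}\pi v_n.$$

Then $\Phi_0=\pi$, $\Phi_n(0)=0$, and

$$\Phi_{n+1}(v)-\Phi_n(v)=A_{n+1}^{-1}\pi\,G_{x_n}(v_n).$$

By property c, the map $v\mapsto v_n$ is $e^{(\lambda+2\tau)n}$-Lipschitz. Its values lie in the ball of radius $c\,\ell(x)^{-1/\alpha}e^{(\lambda+2\tau)n}$ about $0$. By property b, $G_{x_n}$ has Lipschitz constant at most $c^\alpha e^{\tau n+\alpha(\lambda+2\tau)n}$ on this ball, and $\|A_{n+1}^{-1}\|\le e^{(\tau-\lambda)(n+1)}$. Multiplying the three bounds gives

$$\operatorname{Lip}(\Phi_{n+1}-\Phi_n)\le c^\alpha e^{\tau-\lambda}e^{(\alpha\lambda+6\tau)n}.$$

For small $c$, the sum of these bounds over $n\ge0$ is at most $1/2$. Hence $\Phi_n$ converges in the $C^1$ topology to a map $\Phi$ with $\operatorname{Lip}(\Phi-\pi)\le1/2$.

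Suppose that $\varphi_xv$ and $\varphi_xw$ lie on the same leaf of $W^i$. By properties a and b,

$$|\Phi_n(v)-\Phi_n(w)|\le\ell(x)\,e^{(2\tau-\lambda)n}\operatorname{dist}(f^n\varphi_xv,f^n\varphi_xw).$$

This tends to $0$ because $2\tau-\lambda+\lambda_i<0$. Thus $\Phi(v)=\Phi(w)$.

Finally, on every good transversal in $V$,

$$\tfrac12|v-w|\le|\Phi(v)-\Phi(w)|\le\tfrac32|v-w|.$$

The holonomy preserves $\Phi$, so it is $3$-Lipschitz. $\square$

By property a, the Lipschitz constant of the holonomy in $M$ is at most $3\ell(x)^2$. It is therefore uniform on each Pesin set $\{\ell\le\ell_0\}$, as Proposition 1 requires.
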